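# Extended resolvent of the heat operator with infinitely many solitons on a nondecaying background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darboux transformations of the heat operator are considered on a smooth background with bounded derivatives, with soliton parameters filling an arbitrary compact set. A necessary and sufficient condition for the existence of a bounded extended resolvent is obtained, and the left and right annihilators are counted. The result covers all totally nonnegative data, discrete or continuous, on zero and doubly periodic backgrounds. For one "outgoing" ray the resolvent is given explicitly.

## 1 Introduction

The KPII equation
$$(u_t-6uu_{x_1}+u_{x_1x_1x_1})_{x_1}=-3u_{x_2x_2}$$
is integrated with the help of the heat operator
$$\mathcal L=-\partial_2+\partial_1^2-u(x),\qquad x=(x_1,x_2),\quad \partial_j=\partial_{x_j}.$$
Its scattering theory was first built for rapidly decaying potentials [1, 2]. Line solitons do not decay, and for them one studies the extended operator
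$$L(q)=e^{-qx}\mathcal Le^{qx},\qquad q\in\mathbb R^2 .$$
Its inverse, the extended resolvent, generates the Green's functions. The first question is for which $q$ this inverse exists.

Boiti, Pempinelli, Pogrebkov and Prinari [3] answered it for pure solitons with $N$ ingoing rays and one outgoing ray. The resolvent exists outside a polygon inscribed in the parabola $q_2=q_1^2$, while inside the polygon there is a left annihilator. For $N_a$ ingoing and $N_b$ outgoing rays, Boiti, Pempinelli and Pogrebkov found annihilators in certain polygonal regions [4]. They also constructed the resolvent outside the polygon spanned by all soliton parameters, under a condition that holds for totally positive matrices [5]. The resulting Green's functions underlie the scattering theory of [6, 7]. These constructions use finite explicit sums, so they require finitely many solitons and a zero background.

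Here we remove both restrictions and give a condition that is necessary as well as sufficient. The background $u$ may be complex and need not decay. It is twisted to a potential $u'$ by the Wronskian of $k$ superpositions of solutions with growth $e^{p(\lambda)x}$. The weights of these superpositions span a space $V$ of compactly supported measures or distributions in $\lambda$. For finitely many pure solitons, $k=N_b$. We assume a non-cancellation condition, (3.2) below, and prove it for all totally nonnegative data on zero and doubly periodic backgrounds.

For $v\in V$ let $S(v)$ be the convex hull of $p(\operatorname{supp}v)$. Call a basis $v_1,\dots,v_k$ of $V$ **$q$-adapted** if

- no $S(v_j)$ contains $q$;
- for each closed half-plane $H$ with $q\in\partial H$, the subspace $\{v:S(v)\subset H\}$ is spanned by some of the $v_j$.

Our main result, Theorem 5.1, contains the following criterion.

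> *If $L(q)$ has a bounded inverse in $L^2$, then the twisted operator $L'(q)$ has one if and only if $V$ has a $q$-adapted basis.*

The theorem also finds all $q$ at which $L'(q)$ is Fredholm and counts the annihilators. On the zero background we settle existence and uniqueness of the resolvent as a tempered kernel for all $q$ off an explicit null set. Throughout, $q$ is fixed: we do not study the kernel as a distribution in $q$, nor its pointwise bounds.

The proof reduces the problem to a weighted de Rham complex, whose cohomology is read off on the circle at infinity. The latter idea comes from the theory of Stokes filtrations [8]. Filtrations by half-planes, and polytopes attached to vectors, are familiar from toric vector bundles [9–11].

The article is organized as follows. Sec. 2 fixes the function spaces. In Sec. 3 we introduce the twisting and relate $L'(q)$ to the de Rham complex, whose cohomology is computed in Sec. 4. The main theorem is proved in Sec. 5. In Sec. 6 it is applied to totally nonnegative solitons, and in Sec. 7 to the case of one outgoing ray.

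## 2 Background theory

Let $u\in C_b^\infty$, i.e., let $u$ be smooth and bounded with all its derivatives. The transpose of $L(q)$ is $L^{\rm d}(q)=e^{qx}(\partial_2+\partial_1^2-u)e^{-qx}$. An **extended resolvent** at $q$ is a continuous map $M(q):\mathcal S\to\mathcal S'$, equivalently a tempered kernel, such that $L(q)M(q)=M(q)L(q)=I$ on the Schwartz space $\mathcal S$.

Let $\mathcal H^s$ be the Sobolev space with Fourier weight $(1+\xi_1^2+|\xi_2|)^{s/2}$, and put $H^\infty=\bigcap_s\mathcal H^s$. The words "Fredholm" and "invertible" refer to $L(q):\mathcal H^2\to L^2$. We write $\rho(u)$ for the set of $q$ at which this map is invertible. Nonzero $L^2$ solutions of $L(q)\phi=0$ and $L^{\rm d}(q)\phi=0$ are called **right** and **left annihilators**, respectively.

**Lemma 2.1.** (a) *The kernel and cokernel of $L(q)$ do not change if it is regarded as an operator in $H^\infty$.*

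(b) *If $L(q)$ is Fredholm, there are $\epsilon,R,C_\gamma>0$ such that every smooth solution of $L(q)\phi=0$ or $L^{\rm d}(q)\phi=0$ obeys*
$$|\partial^\gamma\phi(x)|\le C_\gamma e^{-\epsilon r}\sup_{|y-x|\le r}|\phi(y)|,\qquad 3\le r\le|x|-R. \tag{2.1}$$

*Proof.* (a) Write $L(q)=L_*+B$ with $L_*=-\partial_2+\partial_1^2-1$. Then $L_*:\mathcal H^{s+2}\to\mathcal H^s$ is an isomorphism and $B:\mathcal H^{s+1}\to\mathcal H^s$ is bounded. Hence $\phi\in L^2$ and $L\phi\in H^\infty$ imply $\phi\in H^\infty$. If $\Pi$ is the Fourier cutoff to a large ball, $L_*+(1-\Pi)B$ is invertible. So every $g\in L^2$ has the form $L\phi-\Pi B\phi$, with $\Pi B\phi\in H^\infty$. This proves (a). The same regularity shows that $L^{\rm d}(q)$ is Fredholm whenever $L(q)$ is.

(b) We use Agmon's argument [12]. For large $R$ we have $\|\phi\|_{\mathcal H^2}\le C\|L\phi\|_{L^2}$ whenever $\phi$ is supported in $|y|>R$. Otherwise there would be a normalized, weakly null sequence with $L\phi_n\to0$, which is impossible for a Fredholm operator.

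The estimate survives conjugation by $w(y)=\exp(-2\epsilon\sqrt{1+|y-x|^2})$ for small $\epsilon$. Apply it to $w\vartheta\phi$, where the cutoff $\vartheta$ equals $1$ for $|y-x|\le r-1$ and $0$ for $|y-x|\ge r-\frac12$. Since $L(\vartheta\phi)$ is supported in an annulus, interior parabolic estimates give (2.1). The proof for $L^{\rm d}$ is the same. ∎

Taking $r=|x|/2$, we see that the annihilators of a Fredholm $L(q)$ decay exponentially with all derivatives. Such an annihilator excludes any extended resolvent. Indeed, $L\phi=0$ gives $\phi=ML\phi=0$, and $L^{\rm d}\phi=0$ gives $\langle g,\phi\rangle=\langle Mg,L^{\rm d}\phi\rangle=0$ for all $g\in\mathcal S$.

We shall treat three function spaces at once. Let $Y$ be one of the following classes of bounded functions $g\ge0$:

1. those with $\sup_{|y-x|\le1}g(y)\in L^2$;
2. those vanishing at infinity;
3. the rapidly decreasing ones.

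The smooth functions with $|\partial^\gamma\phi|\in Y$ for all $\gamma$ form a space $\mathcal X$. It equals $H^\infty$ in case 1 and $\mathcal S$ in case 3, and we call it $\mathcal B_0$ in case 2. With $g$, each class contains $g^\delta(x)=\sup_ye^{-\delta|x-y|}g(y)$ for every $\delta>0$. For any unit vector $e$,
$$\int_0^\infty e^{-2\delta s}g(x-se)\,ds\le\delta^{-1}g^\delta(x). \tag{2.2}$$

## 3 Darboux transformations via twisting operators

Let $V$ be a $k$-dimensional complex space of compactly supported distributions on a Euclidean space $\Lambda$, and let $K$ be the union of their supports. Let $P:\Lambda\to\mathbb C^2$ be smooth and put $p=\operatorname{Re}P$. Suppose that for $\lambda$ near $K$ the equation $\mathcal L\Phi=0$ has solutions
$$\Phi(x,\lambda)=e^{P(\lambda)x}\chi(x,\lambda),$$
where $\chi$ is bounded with all its derivatives in $x$ and $\lambda$. Each $v\in V$ gives a solution $f_v(x)=\langle v,\Phi(x,\cdot)\rangle$.

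Fix an integer $\nu$ not less than the orders of the elements of $V$, and define the norms
$$\|v\|_x=\sup\{|\langle v,e^{Px}\varphi\rangle|:\ \|\varphi\|_{C^\nu}\le1\}.$$
Clearly
$$|\partial^\gamma f_v(x)|\le C_\gamma\|v\|_x. \tag{3.1}$$
We call the twisting **regular** if, conversely,
$$\|v\|_x\le C\sum_{j=0}^{k-1}|\partial_1^jf_v(x)|,\qquad v\in V,\ x\in\mathbb R^2. \tag{3.2}$$
This is assumed through Sec. 5. It implies that the Wronskian $\tau(x)$, with respect to $x_1$, of a basis of the solutions $f_v$ has no zeros.

Let $y_0(x),\dots,y_{k-1}(x)$ be the basis of $V$ dual to the functionals $v\mapsto\partial_1^jf_v(x)$, $j<k$. By (3.1), (3.2) and the rule for differentiating an inverse matrix, $\|\partial^\gamma y_j(x)\|_x\le C_\gamma$. Therefore the monic operator
$$\mathcal D=\partial_1^k-\sum_{j<k}c_j(x)\partial_1^j$$
that annihilates all $f_v$ has coefficients $c_j(x)=\partial_1^kf_v(x)|_{v=y_j(x)}$ in $C_b^\infty$. We have the Darboux–Crum relation [13]
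$$\mathcal L'\mathcal D=\mathcal D\mathcal L,\qquad u'=u-2\partial_1^2\log\tau=u-2\partial_1c_{k-1}\in C_b^\infty, \tag{3.3}$$
where $\mathcal L'$ is the heat operator with potential $u'$. Indeed, the difference of the two sides is an operator in $\partial_1$ of order less than $k$ that annihilates all $f_v$.

Put $\psi=y_{k-1}$ and $J=\sum_jy_j\partial_1^j$. The operator $J$ maps scalar functions to $V$-valued ones, and $Jf_v=v$. Differentiating the duality relations gives
$$\partial_1y_j=-y_{j-1}-c_j\psi,\qquad y_{-1}=0. \tag{3.4}$$
We claim the operator identities
$$\partial_1J=\psi\mathcal D,\qquad \partial_2J+J\mathcal L=Q\mathcal D,\qquad \partial_1Q=\partial_2\psi+\psi\mathcal L', \tag{3.5}$$
where $Q$ is an operator in $\partial_1$ whose coefficients obey the same bounds as the $y_j$.

The first identity follows from (3.4). The operator $\partial_2J+J\mathcal L$ does not contain $\partial_2$ and annihilates all $f_v$. So it is divisible by $\mathcal D$ on the right, which defines $Q$. Composing the second identity with $\partial_1$, using (3.3) and cancelling $\mathcal D$, we get the third.

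Let $\mathcal X_q=e^{qx}\mathcal X$. Let $\Omega^i$ be the space of smooth $V$-valued $i$-forms $\Theta$ on the plane with $e^{-qx}\|\partial^\gamma\Theta(x)\|_x\in Y$ for all $\gamma$. Denote by $H^i$ the cohomology of the de Rham complex $(\Omega^\bullet,d)$.

**Proposition 3.1.** *The spaces $H^i$ are also the cohomology spaces of the complex*
$$\mathcal X_q\xrightarrow{\ \phi\mapsto(\mathcal L\phi,\mathcal D\phi)\ }\mathcal X_q^2\xrightarrow{\ (g_1,g_2)\mapsto\mathcal L'g_2-\mathcal Dg_1\ }\mathcal X_q. \tag{3.6}$$
*Consequently, for $L=L(q)$ and $L'=L'(q)$ acting in $\mathcal X$, there is an exact sequence*
$$0\to H^0\to\ker L\to\ker L'\to H^1\to\operatorname{coker}L\to\operatorname{coker}L'\to H^2\to0. \tag{3.7}$$

*Proof.* By (3.5), the maps
$$\phi\mapsto J\phi,\qquad(g_1,g_2)\mapsto\psi g_2\,dx_1+(Qg_2-Jg_1)\,dx_2,\qquad g\mapsto\psi g\,dx_1\wedge dx_2 \tag{3.8}$$
form a morphism from (3.6) to $\Omega^\bullet$. It sends the subcomplex formed by the pairs $(g_1,0)$ and the elements $g$ into the subcomplex of forms divisible by $dx_2$. On these subcomplexes, and on the quotients by them, it induces up to sign the morphism $(J,\psi)$ from $\mathcal D:\mathcal X_q\to\mathcal X_q$ to $\partial_1:\Omega^0\to\Omega^0$.

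Both $J$ and $\psi$ are injective. A class in $\Omega^0/J\mathcal X_q$ has a unique representative $A=\sum A_jy_j$ with $A_0=0$. By (3.4), the class of $\partial_1A$ in $\Omega^0/\psi\mathcal X_q$ has components $\partial_1A_j-A_{j+1}$, $j\le k-2$. This triangular map is bijective. So $(J,\psi)$ induces isomorphisms in cohomology, and by the five lemma so does (3.8).

Finally, (3.6) is the mapping cone of the intertwining (3.3), and (3.7) is its long exact sequence. ∎

The same identities give solutions of the dual equation. Let $\ell\in V^*$. Apply the third identity in (3.5) to a test function, apply $\ell$, and integrate. This shows that
$$\Psi_\ell(x)=e^{qx}\ell(\psi(x))\quad\text{solves}\quad L'^{\rm d}(q)\Psi_\ell=0.$$
By (3.4), each $y_j$ is a combination of $\psi,\dots,\partial_1^{k-1}\psi$ with bounded coefficients. Hence
$$C^{-1}\sup_{v\ne0}\frac{|\ell(v)|}{e^{-qx}\|v\|_x}\le\sum_{j<k}|\partial_1^j\Psi_\ell(x)|\le C\sup_{v\ne0}\frac{|\ell(v)|}{e^{-qx}\|v\|_x}. \tag{3.9}$$

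## 4 Behavior at infinity

In this section and the next we write $P$, $p$ and $\|v\|_x$ for $P-q$, $p-q$ and $e^{-qx}\|v\|_x$. For a unit vector $\omega$ define
$$G_\omega=\{v\in V:\ p\omega\le0\text{ on }\operatorname{supp}v\},\qquad F_\omega=\{v\in V:\ p\omega<0\text{ on }\operatorname{supp}v\}.$$
The $G_\omega$ are the subspaces attached to half-planes in the Introduction. Moreover, $q\notin S(v)$ exactly when $v$ lies in some $F_\omega$.

We call $q$ **noncharacteristic** if every $G_\omega$ is spanned by vectors $v$ with $q\notin S(v)$. For such $q$ put
$$n(q)=\dim\sum_\omega F_\omega,\qquad m(q)=\frac12\sum_\omega\dim(G_\omega/F_\omega).$$
The last sum is finite by Lemma 4.1 below.

We need two elementary estimates. First, if $v$ is supported in a compact set $K'\subset K$, then for every $\eta>0$
$$\|v\|_{x+y}\le C\exp\Bigl(\max_{K'}py+\eta|y|\Bigr)\|v\|_x. \tag{4.1}$$
To see this, multiply the test function by $e^{Py}$ and by a cutoff equal to $1$ near $K'$.

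Second, let $\ell$ be a functional on a subspace $U\subset V$ that vanishes on the vectors supported in $\{p\omega\le c\}$. Since $\dim U<\infty$, we have $\ell(v)=\langle v,\varphi\rangle$ for a test function $\varphi$ supported in $\{p\omega>c\}$. Estimating $e^{-Px}\varphi$ in $C^\nu$, we get for every $\eta>0$
$$|\ell(v)|\le Ce^{(\eta-c)|x|}\|v\|_x,\qquad v\in U, \tag{4.2}$$
in a sufficiently narrow sector around $\omega$.

Now fix $\omega$ and let $\omega^\perp$ be its counterclockwise normal. Put $a=p\omega$, $b=p\omega^\perp$, $G=G_\omega$ and $F=F_\omega$. Let $G_\pm$ consist of those $v\in G$ for which $\pm b<0$ at all points of $\operatorname{supp}v$ where $a=0$. Then $G_+\cap G_-=F$. A vector $v\in G$ has $q\notin S(v)$ exactly when $v\in G_+\cup G_-$. So $q$ is noncharacteristic if and only if $G=G_++G_-$ for every $\omega$.

The spaces $\{v:a\le c\text{ on }\operatorname{supp}v\}$ decrease to $G$ as $c\downarrow0$. Being finite-dimensional, they equal $G$ for small $c>0$.

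**Lemma 4.1.** *Let $\omega'=\omega\cos t+\omega^\perp\sin t$, with $\pm t>0$ small. Then $F_{\omega'}=G_\pm$. If $q$ is noncharacteristic, also $G_{\omega'}=G_\pm$.*

*Proof.* On the supports of the elements of $G_\pm$ we have $a\le0$ and, by compactness, $\min(a,\pm b)\le-\delta$ for some $\delta>0$. Hence $G_\pm\subset F_{\omega'}$.

Conversely, let $v\in G_{\omega'}$. Then $a\le C|t|$ on its support, so $v\in G$. At the points of the support where $a=0$ we have $\pm b\le0$. This inequality is strict if $v\in F_{\omega'}$. It is also strict if $v\in G_++G_-$, since then $p\ne0$ on the support. ∎

For the rest of this section let $q$ be noncharacteristic. By Lemma 4.1 the **critical** directions, those with $G_\omega\ne F_\omega$, are finite in number, and $F_\omega$ is constant between them.

Choose complements so that $G_\pm=F\oplus U_\pm$ and $V=G\oplus W$. Then
$$V=F\oplus U_+\oplus U_-\oplus W. \tag{4.3}$$
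Attach to these four summands the unit vectors $e=\omega,\ \omega^\perp,\ -\omega^\perp,\ -\omega$, respectively. By a **neighborhood of $\omega$** we mean a convex cone $N=\{x:|x\omega^\perp|<\epsilon(x\omega-r)\}$.

**Lemma 4.2.** *There is a neighborhood $N$ of $\omega$ in which the projections of (4.3) are uniformly bounded in the norms $\|\cdot\|_x$. Moreover, for some $\delta>0$ and for $v$ in any one summand,*
$$\|v\|_{x+se}\le Ce^{-\delta s/2}\|v\|_x,\qquad s\ge0,\quad x,\ x+se\in N. \tag{4.4}$$

*Proof.* Choose $\delta>0$ so small that

- $a\le-4\delta$ on the supports of the elements of $F$;
- $\min(a,\pm b)\le-4\delta$ on the supports of the elements of $U_\pm$;
- no nonzero element of $W$ is supported in $\{a\le4\delta\}$.

Take smooth cutoffs $\varphi_i$, one for each summand, as follows.

| Summand | $\varphi_i$ is supported in | $\varphi_i=1$ near |
|---|---|---|
| $F$ | $a\le-3\delta$ | $a\le-4\delta$ |
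| $U_\pm$ | $-2\delta\le a\le\delta/2,\ \pm b\le-3\delta$ | $-\delta\le a\le0,\ \pm b\le-4\delta$ |
| $W$ | $a\ge\delta$ | $a\ge2\delta$ |

The four supports are disjoint, and $pe\le-\delta$ on each of them. Multiplication by $\varphi_i$ is bounded in $\|\cdot\|_x$ uniformly in $x$.

For $v\in F$ we have $(1-\varphi_i)v=0$. For $v\in U_\pm$ the distribution $(1-\varphi_i)v$ is supported in $\{a\le-\delta\}$, whereas no nonzero element of $U_\pm$ is supported in $\{a\le-\delta/2\}$. For $W$ the corresponding levels are $2\delta$ and $4\delta$.

Bound $\|(1-\varphi_i)v\|_x$ from above by (4.1), and bound $\|v\|_x$ from below by (4.2), applied to a basis of functionals. In a narrow sector around $\omega$ we get, for $v$ in the $i$-th summand,
$$\|(1-\varphi_i)v\|_x\le Ce^{-\delta|x|/4}\|v\|_x.$$
Thus $\|v\|_x\le2\|\varphi_iv\|_x$ for large $|x|$. Now (4.1), applied to $\varphi_iv$, gives (4.4).

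For a general vector $v=\sum v^{(i)}$ we have
$$\varphi_jv=\varphi_jv^{(j)}+\sum_{i\ne j}\varphi_j(1-\varphi_i)v^{(i)}.$$
Hence $\|v^{(j)}\|_x\le C\|v\|_x+o(1)\sum_i\|v^{(i)}\|_x$ as $|x|\to\infty$, which bounds the projections. ∎

Call a form **admissible near $\omega$** if, for some neighborhood $N$, all the functions $1_N\|\partial^\gamma\Theta\|_x$ belong to $Y$.

**Lemma 4.3.** *A constant $v\in V$ is admissible near $\omega$ if and only if $v\in F_\omega$. A closed 1-form or 2-form that is admissible near $\omega$ has a primitive that is admissible near $\omega$.*

*Proof.* If $v\in F$, its norm decays exponentially near $\omega$ by (4.1). If its norm is bounded near $\omega$, then (4.2) gives $v\in G_{\omega'}$ for all nearby $\omega'$. So $v\in G_+\cap G_-=F$.

By Lemma 4.2 we may assume that the form $\Theta$ takes values in one summand of (4.3). All integrals below are estimated by (4.4) and (2.2).

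Let $\Theta=B\,dx_1\wedge dx_2$. Take a cutoff $\vartheta\in C_b^\infty$ that is supported in $N$ and equals $1$ in a smaller neighborhood. Put
$$A(x)=\int_0^\infty(\vartheta B)(x-se)\,ds,\qquad x\in N.$$
Then $A$ is admissible and $d\bigl(A(e_1dx_2-e_2dx_1)\bigr)=\vartheta\Theta$.

Now let $\Theta$ be a closed 1-form. Only the primitive itself needs an estimate, since its derivatives are admissible.

*Values in $W$.* Take $A(x)=-\int_0^\infty\iota_\omega\Theta(x+s\omega)\,ds$. Closedness of $\Theta$ gives $dA=\Theta$.

*Values in $F$.* Integrate along the segment from a fixed point $x_0\in N$ on the axis to $x$. By (4.1), the estimate (4.4) holds on $F$ for all $e$ close to $\omega$. So the primitive is admissible in a narrow cone with apex $x_0$.

These two cases prove the lemma for noncritical directions, where $U_\pm=0$.

*Values in $U_\pm$.* Choose a noncritical direction $\omega'$ parallel to $\omega-te$, with $t>0$ so small that its ray eventually lies in $N$. By the above, some primitive $A$ on $N$ is admissible near $\omega'$. After projecting, we may assume that $A$ is $U_\pm$-valued.

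For $x$ in a small neighborhood of $\omega$, the half-line $x-se$, $s\ge0$, meets the ray of $\omega'$ at a distant point $y$. Then
$$\|A(x)\|_x\le Ce^{-\delta|x-y|/2}\|A(y)\|_y+C\int_0^{|x-y|}e^{-\delta s/2}\|\Theta(x-se)\|_{x-se}\,ds,$$
and the right side is dominated by a function in $Y$. ∎

**Proposition 4.4.** *For noncharacteristic $q$ and for each of the three spaces $\mathcal X$,*
$$H^0=0,\qquad\dim H^1=m(q)-n(q),\qquad\dim H^2=k-n(q).$$

*Proof.* Compactify the plane to a closed disc by adding the circle of directions. Smooth $V$-valued forms that are admissible near the boundary points form a complex of sheaves on the disc, with global sections $\Omega^\bullet$. These sheaves are fine, since partitions of unity can be taken homogeneous of degree zero at infinity.

By Lemma 4.3 and the usual Poincaré lemma, this complex resolves the sheaf $\mathcal F$ with stalk $V$ at interior points and $F_\omega$ at boundary points. So $H^i$ is the cohomology of $\mathcal F$.

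The quotient $\mathcal Q$ of the constant sheaf $V$ by $\mathcal F$ is supported on the circle. Since $F_\omega\cap F_{-\omega}=0$, the long exact sequence gives
$$H^0=0,\qquad H^1\cong H^0(\mathcal Q)/V,\qquad H^2\cong H^1(\mathcal Q).$$
Choose at least two directions $\omega_j$, in cyclic order, including all critical ones. Let $F_j$ be the value of $F_\omega$ between $\omega_j$ and $\omega_{j+1}$. Then $H^0(\mathcal Q)$ and $H^1(\mathcal Q)$ are the kernel and cokernel of
$$\bigoplus_jV/F_{\omega_j}\to\bigoplus_jV/F_j,\qquad(v_j)\mapsto(v_{j+1}-v_j).$$
The cokernel is $V/\sum F_j$ and has dimension $k-n$. The index equals $\sum_\omega\dim U_+$. It also equals $\sum_\omega\dim U_-$, and hence equals $m$. So $\dim H^0(\mathcal Q)=m+k-n$, and the proposition follows. ∎

**Lemma 4.5.** *The space $V$ has a $q$-adapted basis if and only if $q$ is noncharacteristic and $m(q)=n(q)=k$.*

*Proof.* Suppose that an adapted basis exists. Then $q$ is noncharacteristic and $n=k$. By Lemma 4.1 the spaces $G_\pm$, and hence $F=G_+\cap G_-$, are spanned by subsets of the basis. Since $q\notin S(v_j)$, each $v_j$ lies in $G_\omega\setminus F_\omega$ for exactly two directions. Thus $m=k$.

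For the converse we choose generators as in persistence theory [14]. For a counterclockwise arc $I$ let $F(I)=\bigcap_{\omega\in I}F_\omega$. At each critical $\omega$, the spaces $F((\omega,\omega'])$ form a chain in $G_+$. Choose a basis of $G_+$ modulo $F_\omega$ such that each member of the chain is spanned, modulo $F_\omega$, by the chosen vectors that it contains. This is done by starting from the smallest member. Altogether $m$ vectors are chosen.

We claim that each $F([\omega,\omega'])$ is spanned by chosen vectors. It is zero when the arc has length $\pi$. As $\omega$ moves toward $\omega'$, it changes only when $\omega$ passes a critical direction, from $F([\omega,\omega'])$ to $F((\omega,\omega'])$. By construction this step adds chosen vectors, which proves the claim.

In particular, every $F_\omega$ and every $G_\omega=G_++G_-$ is spanned by chosen vectors. The chosen vectors span a space of dimension $n$. If $m=n=k$, they form an adapted basis. ∎

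## 5 Resolvent

**Theorem 5.1.** *Let $u\in C_b^\infty$, and let $u'$ be obtained from $u$ by a regular twisting.*

(i) *$L'(q)$ is Fredholm if and only if $L(q)$ is Fredholm and $q$ is noncharacteristic. In this case*
$$\operatorname{ind}L'(q)=\operatorname{ind}L(q)+m(q)-k.$$

(ii) *Let $q\in\rho(u)$. Then $q\in\rho(u')$ if and only if $V$ has a $q$-adapted basis. If $q$ is noncharacteristic, $L'(q)$ has exactly $m(q)-n(q)$ independent right annihilators and $k-n(q)$ left ones. The latter are the functions $\Psi_\ell$ with $\ell$ vanishing on all $F_\omega$.*

(iii) *Let $V$ have a $q$-adapted basis. If $L(q)$ has an extended resolvent $M$, then $L'(q)$ has one too, $M'$. If in addition $M\mathcal S\subset\mathcal B_0$ and $L(q)$ is injective on $\mathcal B_0$, then $M'$ is the unique extended resolvent with $M'\mathcal S\subset\mathcal B_0$.*

*Proof.* (i) For noncharacteristic $q$, all assertions follow from (3.7) with $\mathcal X=H^\infty$, Proposition 4.4 and Lemma 2.1(a).

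Let $q$ be characteristic, so that $G\ne G_++G_-$ for some $\omega$. Choose $\ell\in V^*$ vanishing on $G_++G_-$, and $v\in G$ with $\ell(v)=1$. By Lemma 4.1, $\ell$ vanishes on $F_{\omega'}$ for all $\omega'$ in a fixed closed arc around $\omega$.

Apply (4.2) with $c=-\eta$ at each of these directions, and use compactness and (3.9). In the sector over this arc, for every $\eta>0$,
$$|\Psi_\ell(x)|\le C_\eta e^{2\eta|x|}.$$
On the other hand, $\|v\|_{s\omega}\le C_\eta e^{\eta s}$ by (4.1). So (3.9) gives
$$\sum_{j<k}|\partial_1^j\Psi_\ell(s\omega)|\ge c_\eta e^{-\eta s}.$$
Suppose that $L'(q)$ is Fredholm. Use (2.1) at $x=s\omega$ with $r=\sigma s$, where $\sigma\in(0,1)$ is fixed so that the disc lies in the sector. This yields $c_\eta e^{-\eta s}\le C_\eta e^{(4\eta-\epsilon\sigma)s}$ for large $s$, which is false for small $\eta$.

(ii) For noncharacteristic $q\in\rho(u)$, the sequence (3.7) gives $\ker L'\cong H^1$ and $\operatorname{coker}L'\cong H^2$. The counts follow from Proposition 4.4, and the criterion follows from Lemma 4.5 and (i).

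If $\ell$ vanishes on all $F_\omega$, it vanishes on all $G_\omega$. Then (4.2) holds with some $c>0$ at every direction, so $\Psi_\ell$ decays exponentially. By (3.9) this gives $k-n$ independent left annihilators.

(iii) The complex (3.6) is now exact for $\mathcal X=\mathcal S$. Put $D=e^{-qx}\mathcal De^{qx}$. Every $g\in\mathcal S$ can be written as $g=L'g_2-Dg_1$ with $g_1,g_2\in\mathcal S$. Define
$$M'g=g_2-DMg_1. \tag{5.1}$$
The pair $(g_1,g_2)$ is determined up to adding $(L\phi,D\phi)$ with $\phi\in\mathcal S$, which does not change (5.1). The map $M'$ is continuous by the open mapping theorem. By (3.3),
$$L'M'g=L'g_2-DLMg_1=g.$$
Taking $(g_1,g_2)=(0,\phi)$ gives $M'L'\phi=\phi$.

Finally, (5.1) takes values in $\mathcal B_0$ if $M$ does. By (3.7) for $\mathcal X=\mathcal B_0$, the operator $L'$ is injective on $\mathcal B_0$ if $L$ is. This proves uniqueness. ∎

## 6 Soliton potentials on zero and periodic backgrounds

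We return to the unshifted $p$ and $\|\cdot\|_x$. Let $u$ be real, smooth, and periodic in $x_1$ and in $x_2$. For each $\alpha\in\mathbb R$ there is a unique solution
$$\Phi(x,\alpha)=e^{p(\alpha)x}\chi(x,\alpha),\qquad p(\alpha)=(\alpha,E(\alpha)),$$
with $\chi$ positive, periodic and of mean $1$. This is the principal periodic-parabolic eigenfunction given by the Krein–Rutman theorem [15, 16]. The eigenvalue is algebraically simple, so $E$ and $\chi$ depend smoothly on $\alpha$, and on $s$ when $u$ is replaced by $su$. For $u=0$ we have $E=\alpha^2$ and $\chi=1$.

Put $\Delta=\prod_{i<j}(\alpha_j-\alpha_i)$ and
$$w_k(x;\alpha_1,\dots,\alpha_k)=\Delta^{-1}\det\bigl((\partial_1+\alpha_j)^{i-1}\chi(x,\alpha_j)\bigr)_{i,j=1}^k .$$
This function is periodic in $x$ and extends smoothly to coinciding $\alpha_j$.

**Lemma 6.1.** *The function $w_k$ is strictly positive.*

*Proof.* We use induction on $k$, starting from $w_1=\chi$. The function $w_k\exp\sum_jp(\alpha_j)x$ is the Wronskian of the divided differences $\Phi[\alpha_1],\dots,\Phi[\alpha_1,\dots,\alpha_k]$. Since $w_{k-1}>0$, relation (3.3) shows that $e^{p(\alpha_k)x}w_k/w_{k-1}$ solves a heat equation with a smooth real periodic potential.

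This solution is not identically zero. Otherwise the divided differences would be linearly dependent on the line $x_2=0$. But they span the same space as $k$ functions
$$e^{\alpha_jx_1}\bigl(x_1^i\chi+\text{lower powers of }x_1\text{ with periodic coefficients}\bigr),$$
and these have distinct growth as $x_1\to+\infty$.

By the strong maximum principle and periodicity, $w_k\ge0$ therefore implies $w_k>0$. Now replace $u$ by $su$. The set of $s\in[0,1]$ for which $w_k>0$ is open and closed. It contains $s=0$, where $w_k=1$. ∎

Let $\mu$ be any finite positive measure with compact support in $\mathbb R$. Let $h_1,\dots,h_k\in L^1(\mu)$ be real and linearly independent, with
$$\det\bigl(h_i(\alpha_j)\bigr)\ge0\quad\text{for }\alpha_1<\dots<\alpha_k. \tag{6.1}$$
We call $V=\operatorname{span}\{h_i\mu\}$ **totally nonnegative**. For $u=0$ and finitely supported $\mu$, these data give the multisoliton potentials of [3–5].

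**Proposition 6.2.** *Totally nonnegative data define a regular twisting, with $\nu=k-1$.*

*Proof.* By the composition formula for determinants [17],
$$\tau(x)=\int_{\alpha_1<\dots<\alpha_k}\det\bigl(h_i(\alpha_j)\bigr)\,\Delta\,w_k\,e^{\sum p(\alpha_j)x}\,d\mu^{\otimes k}. \tag{6.2}$$
Here $w_k\ge c>0$ by Lemma 6.1 and compactness. The determinant is not zero almost everywhere, because the $h_i$ are independent. So $\tau>0$.

By Cramer's rule,
$$\langle v,e^{px}\varphi\rangle=\sum_{l<k}\frac{\tau_l}{\tau}\,\partial_1^lf_v,\qquad v\in V.$$
Here $\tau_l$ is given by (6.2), with the function $(\partial_1+\alpha)^l\chi$ in the definition of $w_k$ replaced by $\varphi(\alpha)$. The modified $w_k$ is a determinant of divided differences of order at most $k-1$. Hence it is bounded by $C\|\varphi\|_{C^{k-1}}$. By (6.1), $|\tau_l|\le C\|\varphi\|_{C^{k-1}}\tau$, and (3.2) follows. ∎

**Theorem 6.3.** *For totally nonnegative data on a doubly periodic background,*
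$$\rho(u')=\{q\in\rho(u):\ V\text{ has a }q\text{-adapted basis}\}.$$
*If $u=0$, then $\rho(u)=\{q_2>q_1^2\}$, and the characteristic points form the union of $p(K)$ and at most countably many chords of the parabola. At every other $q\in\mathbb R^2$, an extended resolvent of $L'(q)$ exists if and only if $V$ has a $q$-adapted basis. When it exists, exactly one such resolvent maps $\mathcal S$ into $\mathcal B_0$.*

*Proof.* A periodic Fredholm operator is invertible, because a nonzero finite-dimensional subspace of $L^2$ cannot be invariant under a nonzero translation. So the first statement follows from Theorem 5.1(i) and (ii).

Let $u=0$. The symbol of $L(q)$ is $(q_1+i\xi_1)^2-q_2-i\xi_2$. It has no zeros exactly when $q_2>q_1^2$. For every $q$ it has at most two zeros, and its reciprocal is locally integrable and bounded at infinity. Hence $L(q)$ has an extended resolvent with values in $\mathcal B_0$, and it is injective on $\mathcal B_0$. By Theorem 5.1(iii), an adapted basis gives existence and uniqueness for $L'(q)$.

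Points of $p(K)$ are characteristic, as the tangent half-plane shows. Any other $q$ with $q_2\le q_1^2$ lies outside the convex hull of $p(K)$. The spaces $G_\omega$ then form two chains. Two chains of subspaces have a common basis, and this basis is adapted.

If $q_2>q_1^2$ and $q$ is noncharacteristic but has no adapted basis, Theorem 5.1(ii) gives an annihilator. It excludes any extended resolvent.

It remains to describe the characteristic points $q\notin p(K)$. If $G\ne G_++G_-$, the boundary line of the half-plane meets $p(K)$ on both sides of $q$, at $p(\alpha)$ and $p(\beta)$ with $\alpha<\beta$. The whole chord between them is then characteristic. The half-plane cuts out either $[\alpha,\beta]$ or $\mathbb R\setminus(\alpha,\beta)$.

For each chord of the first kind pick $v\in V$ supported in $[\alpha,\beta]$ that is not a sum of elements of $V$ supported in $[\alpha,\beta)$ and in $(\alpha,\beta]$. These vectors are linearly independent. Indeed, in a linear relation take the term with the least $\alpha$ and, among those, the greatest $\beta$. The other terms with the same $\alpha$ are supported in $[\alpha,\beta)$. By the relation, the sum of the remaining terms is supported in $(\alpha,\beta]$. This contradicts the choice of $v$, so there are at most $k$ chords of the first kind.

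The same argument, with the cyclic order starting at a rational point $c$, gives at most $k$ chords of the second kind with $c\in(\alpha,\beta)$. ∎

The criterion is often easy to evaluate.

*Separated supports.* Let $v_1,\dots,v_k$ be positive measures supported in successive disjoint intervals. They form an adapted basis exactly when $q\notin\bigcup S(v_j)$, and otherwise no adapted basis exists. So $\rho(u')=\rho(u)\setminus\bigcup S(v_j)$. In particular, the resolvent can exist inside the convex hull of all the parameters.

*Hankel data.* Let $h_i=\alpha^{i-1}$, and let $\operatorname{supp}\mu$ have no isolated points. Then all nonzero $v\in V$ have the same $S(v)=S$, so $\rho(u')=\rho(u)\setminus S$. At each point of $\rho(u)$ interior to $S$ there are exactly $k$ left annihilators and no right ones.

## 7 The case of one outgoing ray

Let $k=1$, and let the background $u\in C_b^\infty$ be arbitrary. Suppose that $P$ is real, $\chi\ge c>0$, and $V$ is spanned by a positive measure $\mu$. Then (3.2) holds with $\nu=0$, and
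$$\tau(x)=\int\Phi(x,\lambda)\,d\mu(\lambda),\qquad\mathcal D=\partial_1-w,\qquad w=\partial_1\log\tau.$$
Put $S=S(\mu)$. There are three cases.

- If $q\notin S$, the basis $\mu$ is adapted. By (3.7), $L'(q)$ and $L(q)$ have isomorphic kernels and cokernels.
- If $q\in\partial S$, the point is characteristic and $L'(q)$ is not Fredholm.
- If $q$ is interior to $S$, all $G_\omega$ vanish and $e^{qx}/\tau$ is an exponentially decaying left annihilator.

Thus on every such background
$$\rho(u')=\rho(u)\setminus S. \tag{7.1}$$

Outside $S$ the resolvent is explicit. Choose a unit vector $e$ with $(p-q)e<0$ on $\operatorname{supp}\mu$, and put
$$(Rg)(x)=\int_0^\infty\frac{\tau(x)}{\tau(x-se)}\,g(x-se)\,ds.$$
By (4.1), $R$ preserves $e^{qx}\mathcal S$. In the present case $J=\psi=\mu/\tau$ and $Q=\psi(\partial_1+w)$. The form $\psi Rg\,(e_1dx_2-e_2dx_1)$ is a primitive of $\psi g\,dx_1\wedge dx_2$. Comparing it with (3.8) gives
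$$g_2=-e_2Rg,\qquad g_1=-[e_1+e_2(\partial_1+w)]Rg.$$
With $\widehat M=e^{qx}Me^{-qx}$, formula (5.1) becomes
$$\widehat M'=(\partial_1-w)\,\widehat M\,[e_1+e_2(\partial_1+w)]\,R-e_2R .$$

For $u=0$ and a measure with $N+1$ atoms, $S$ is the polygon of [3]. If $\mu$ is supported on a Cantor set, $\rho(u')$ has infinitely many components, including one lens for each gap of the support.

Finally, (7.1) reaches potentials for which neither $N_a$ nor $N_b$ is finite. Let $\mu$ and $\sigma$ be positive measures with compact supports, that of $\mu$ lying strictly to the right of that of $\sigma$. Let $S_\mu$ and $S_\sigma$ be the convex hulls of these supports lifted to the parabola. Put $\theta_\alpha=\alpha x_1+\alpha^2x_2$ and take the background
$$u=-2\partial_1^2\log\tau_0,\qquad\tau_0=\int e^{-\theta_\beta}d\sigma(\beta).$$
The reflection $x\to-x$ interchanges $L(q)$ and $L^{\rm d}(q)$, so (7.1) gives $\rho(u)=\{q_2>q_1^2\}\setminus S_\sigma$. By direct differentiation, the functions
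$$\Phi(x,\alpha)=\frac1{\tau_0}\int\frac{e^{\theta_\alpha-\theta_\beta}}{\alpha-\beta}\,d\sigma(\beta)$$
solve $\mathcal L\Phi=0$, and they satisfy the assumptions of this section. A second application of (7.1) shows that the potential
$$u'=-2\partial_1^2\log\iint\frac{e^{\theta_\alpha-\theta_\beta}}{\alpha-\beta}\,d\mu(\alpha)\,d\sigma(\beta)$$
has $\rho(u')=\{q_2>q_1^2\}\setminus(S_\mu\cup S_\sigma)$.
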